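# Harnad duality preserves isomonodromy: a proof without curvature expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yamakawa proved that Harnad duality preserves isomonodromic deformations of connections on $\mathbb P^1$ with unramified singularities and non-resonant residues, and he proved a converse. We give a short, self-contained proof of his theorem at full strength. We present the dual bundle as a quotient of a space of polynomials, in such a way that the dual connection inherits flatness from the original one. The same construction with the two variables exchanged proves the converse.

## 1. Introduction

### Known results

Harnad [9] showed that the operators
$$\partial_x-S-Q(x-T)^{-1}P\qquad\text{and}\qquad \partial_y+T+P(y-S)^{-1}Q$$
have the same isomonodromy equations when $S$ and $T$ are regular semisimple. Woodhouse [14] took $S=0$ and allowed poles of any order whose leading coefficients have distinct nonzero eigenvalues. Yamakawa [16, Theorem 3.8] allowed any unramified normal form with non-resonant residue at the finite poles. This is the theorem reproved here.

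Related work of Boalch [6], Kawakami–Mano [12] and Adachi [1] treats other classes of systems. To my knowledge, Yamakawa's proof is the only one in this generality, and it remains the reference for the result (see [2, §6.2]).

His proof follows Woodhouse's plan. To find a flat extension
$$d+(T+PQ/y)\,dy-y\Theta-\Xi$$
of the dual family, it first constructs $\Theta$ from the local data. It then proceeds as follows.

1. It describes the image of $\operatorname{ad}_T$, in order to show that $[\Xi,T]=d_\Delta T+\Theta+[PQ,\Theta]$ can be solved for $\Xi$ [16, Lemmas 3.14, 3.15].
2. It corrects the solution using a cancellation lemma. That lemma is deduced from the moment-map geometry of stable realizations ([16, Proposition 2.11, Lemma 2.12], which rely on [15]).
3. It expands the curvatures of both connections and verifies the resulting matrix equations one at a time, with further uses of the cancellation lemma. The converse reuses these expansions.

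### What is new

The proof below needs none of these three steps. Let $\partial_x-A$ and $D=d_\Delta-\Omega$ be the components of the given flat connection. Put $Z=\partial_x-A+y$, and let $M_+$ be the space of vector-valued polynomials in $x$. On
$$H=(M_++ZM_+)/ZM_+$$
the operator $\partial_y+x$ acts as the Harnad dual. In general $D$ does not act on $H$, but the corrected operator $D-Z\Theta$ does. The correction vanishes on $M_+$, and $M_+$ maps onto $H$, so flatness is checked in two lines.

The form $\Xi$ is then given by the closed formula (9). The converse is the same construction and needs no correction. The argument also extends to $S\ne0$, a case excluded in [16] (see §6). Apart from definitions, the proof uses nothing from [15] or [16], and it quotes no external theorem.

### Borrowed ideas

The quotient $H$ is modelled on the Gauss–Manin connection [11] and on Deligne's pairs of lattices [7], which Bloch and Esnault used for irregular connections and Fourier transforms [3, 4]. The link between Harnad duality and the Fourier transform is due to Sanguinetti and Woodhouse [13]. Formula (2) is the shift realization of linear systems theory [8].

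Lemmas 1 and 2 are direct versions of local facts that the earlier proofs also need; compare [10] and [5, Lemma A.1]. The form $\theta_i$ in Lemma 2 corresponds to Woodhouse's $A^{-1}\Omega$ and to Yamakawa's $\Theta_i$.

## 2. The theorem

### Admissible families

Let $V\neq0$ be a finite-dimensional complex vector space and $\Delta$ a connected complex manifold. All data depend holomorphically on $s\in\Delta$. Let $t_1,\dots,t_m:\Delta\to\mathbb C$ be pairwise distinct at each point, and put
$$t_0=\infty,\qquad z_0=1/x,\qquad z_i=x-t_i\quad(i\ge1).$$
The differential $d_\Delta$ is taken at fixed $x$ and $y$. A formal Laurent series in $z_i$ is *regular* if it has no negative powers.

Let $A(x,s)$ be $\operatorname{End}V$-valued and rational in $x$, with poles only at the $t_i$. For each $i=0,\dots,m$ we are given:

- a constant decomposition $V=\bigoplus_{a\ge 0}V_{i,a}$, where $V_{i,0}$ may be zero;
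- $\Lambda_i=\bigoplus_a\lambda_{i,a}1_{V_{i,a}}$, where each $\lambda_{i,a}$ is a polynomial in $z_i^{-1}$ without constant term, and $\lambda_{i,0}=0$;
- a constant endomorphism $L_i=\bigoplus_aL_{i,a}$;
- an invertible $\operatorname{End}V$-valued formal power series $g_i$ in $z_i$.

We assume:

- **(H1)** $g_i^{-1}\circ(\partial_x-A)\circ g_i=\partial_x-\hat A_i$, where $\hat A_i=\partial_x\Lambda_i+L_i\,\partial_x\log z_i$.
- **(H2)** For $a\ne b$, the difference $\lambda_{i,a}-\lambda_{i,b}$ has a pole, of order independent of $s$.
- **(H3)** No $\operatorname{ad}L_{i,a}$ has a nonzero integer eigenvalue.
- **(H4)** $\Lambda_0=0$.

These are the admissible families satisfying (A1)–(A3) in [16]. There $\Delta$ is also assumed contractible, which we do not need. By (H1) and (H4),
$$A=-g_0(0)L_0\,g_0(0)^{-1}\,x^{-1}+O(x^{-2})\qquad(x\to\infty).\tag{1}$$

The family is *isomonodromic* if there is a flat meromorphic connection $d-A\,dx-\Omega$ on $\mathbb P^1\times\Delta$ with poles only along $t_0,\dots,t_m$, where $\Omega$ has no $dx$ term. Flatness means that $d_\Delta-\Omega$ commutes with $\partial_x-A$ and has square zero.

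We call $A(s)$ *irreducible* if no subspace other than $0$ and $V$ is invariant under $A(x,s)$ for all $x$.

### The Harnad dual

Write $[u]_i$ for the principal part at $t_i$ of a Laurent series $u$. A rational function of $x$ with poles only at the $t_i$ splits as $u=u_++u_-$. Here $u_+$ is a polynomial and $u_-=\sum_{i\ge1}[u]_i$ vanishes at infinity.

For fixed $s$, put
$$W(s)=\{(Af)_-: f\in V[x]\},\qquad Tw=(xw)_-,\quad Qw=(xw)_+,\quad Pv=(Av)_-.\tag{2}$$
Thus $T\in\operatorname{End}W(s)$, $Q:W(s)\to V$ and $P:V\to W(s)$. By (1), $Pv=Av$. The *Harnad dual* is
$$\operatorname{HD}(V,A(s))=\bigl(W(s),\,-(T+PQ/y)\,dy\bigr).$$

A polynomial can have arbitrary finite jets at $t_1,\dots,t_m$, so
$$\{(Af)_-:f\text{ a polynomial}\}=\bigoplus_{i\ge1}\{[Af_i]_i: f_i\text{ a power series in }z_i\}.\tag{3}$$
This also holds with coefficients depending holomorphically on parameters, because the $t_i-t_j$ vanish nowhere.

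By (3), our definition agrees with that of [16, §2.3]. There the space is $\bigoplus_i V[[z_i]]/\{f_i: Af_i\text{ regular}\}$, the map $T$ is multiplication by $x$, the map $P$ comes from the inclusion of constants, and $Q$ sends $(f_i)$ to $\sum_i\operatorname{res}_{t_i}Af_i\,dx$. The isomorphism with (2) is $(f_i)\mapsto\sum_i[Af_i]_i$.

The operator $T-t_i$ is nilpotent on the $i$-th summand of (3), so $x-T$ is invertible away from the $t_i$. The identity $x\,w(x)=(Tw)(x)+Qw$ then gives $w(x)=Q(x-T)^{-1}w$. Taking $w=Pv$, we obtain
$$A=Q(x-T)^{-1}P.\tag{4}$$

### Statement

For $i\ge1$ and $a\neq0$, let $k_{i,a}\ge2$ be the pole order of $\partial_x\lambda_{i,a}$. It is constant by (H2) with $b=0$. Treating $z_i$ as a symbol, put
$$W=\bigoplus_{i\ge1}W_i,\qquad W_i=z_i^{-1}\operatorname{Im}L_{i,0}\ \oplus\ \bigoplus_{a\ne0}\ \bigoplus_{j=1}^{k_{i,a}}z_i^{-j}V_{i,a}.$$
This is the fixed vector space $W$ of [16, §3.2], with $V_{i,0}/\ker L_{i,0}$ written as $\operatorname{Im}L_{i,0}$ and the powers of $z_i$ shifted.

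**Theorem (Yamakawa).** *Assume (H1)–(H4). There is a holomorphic family of $\operatorname{End}W$-valued forms $B(s)=-(T+PQ/y)\,dy$ with the following properties.*

**(i)** *$(W,B(s))\cong\operatorname{HD}(V,A(s))$ for every $s\in\Delta$.*

**(ii)** *If $A$ is isomonodromic, there are holomorphic $\operatorname{End}W$-valued one-forms $\Theta,\Xi$ on $\Delta$ such that*
$$\nabla^\vee=d-B-(y\Theta+\Xi)$$
*is flat.*

**(iii)** *Conversely, suppose that some connection $\nabla^\vee$ of this form is flat. If $A(s)$ is irreducible for every $s$, or if $L_0$ is invertible, then $A$ is isomonodromic.*

## 3. Three lemmas and the proof of (i)

Let $\mathcal O$ be the sheaf of holomorphic functions on $\Delta$.

**Lemma 1.** *The map $(w_i)\mapsto\sum_i[g_iw_i]_i$ is an isomorphism from $W\otimes\mathcal O$ onto $\{(Af)_-:f\in V\otimes\mathcal O[x]\}$. For each fixed $s$ it is an isomorphism $W\to W(s)$.*

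*Proof.* Let $F_i=V\otimes\mathcal O[[z_i]]$. By (3), the target is $\bigoplus_i(AF_i+F_i)/F_i$. We have $g_iF_i=F_i$, and $Ag_i-g_i\hat A_i=\partial_xg_i$ is regular. So $g_i$ maps $(\hat A_iF_i+F_i)/F_i$ isomorphically onto $(AF_i+F_i)/F_i$.

On $V_{i,0}$ we have $\hat A_i=L_{i,0}/z_i$. On $V_{i,a}$ with $a\ne0$, the series $\hat A_i$ is $z_i^{-k_{i,a}}$ times an invertible power series. Hence $(\hat A_iF_i+F_i)/F_i=W_i\otimes\mathcal O$. The same argument applies for fixed $s$. ∎

We use this global frame from now on. The formulas for $T,Q,P$ in (2) are $\mathcal O$-linear and commute with evaluation at $s$. Their matrices in the frame are therefore holomorphic, and $B=-(T+PQ/y)\,dy$ satisfies **(i)**.

**Lemma 2.** *Suppose that $d-A\,dx-\Omega$ is a flat extension. Then $\Omega$ is regular at $x=\infty$. For each $i\ge1$ there is a power series $\theta_i$ in $z_i$, whose coefficients are $\operatorname{End}V$-valued one-forms on $\Delta$, such that*
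$$\theta_i\wedge\theta_i=0,\qquad \Omega\equiv\theta_iA\equiv A\theta_i\quad\text{modulo regular series.}$$

*Proof.* Fix $i\ge0$, and omit it from the notation where possible. Put $\hat\Omega=d_\Delta\Lambda+L\,d_\Delta\log z$. The connection
$$d-\hat A\,dx-\hat\Omega=d-d\Lambda-L\,d\log z$$
is flat, because $L$ is constant and block diagonal and $\Lambda$ is scalar on each block.

Define a Laurent series $\phi$ by $g^{-1}\circ(d_\Delta-\Omega)\circ g=d_\Delta-\hat\Omega-\phi$. Both this operator and $d_\Delta-\hat\Omega$ commute with $\partial_x-\hat A$. Hence so does $\phi$, that is,
$$\partial_z\phi=[\partial_z\Lambda+L/z,\ \phi].$$
Let $cz^n$ be the lowest term of a nonzero block $\phi_{ab}$. If $a\ne b$, then by (H2) the product $\partial_z(\lambda_a-\lambda_b)\,\phi_{ab}$ has order at most $n-2$. All other terms in this block of the equation have order at least $n-1$, a contradiction. So $a=b$. The terms of order $n-1$ then give $nc=[L_{i,a},c]$, and $n=0$ by (H3).

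Thus $\phi$ is regular. Since $d_\Delta g$ is regular, $\Omega\equiv g\hat\Omega g^{-1}$. For $i=0$ we have $\hat\Omega=0$, which proves the first claim.

For $i\ge1$, let $\hat\theta$ be the scalar form $-dt_i$ on $V_{i,0}$ and the scalar form $d_\Delta\lambda_a/\partial_x\lambda_a$ on $V_{i,a}$ for $a\ne0$. We have
$$d_\Delta\lambda_a=-\partial_x\lambda_a\,dt_i+O(z^{1-k_{i,a}}),$$
so $\hat\theta=-dt_i+O(z)$. Therefore
$$\hat\theta\wedge\hat\theta=0,\qquad \hat\theta\hat A=\hat A\hat\theta=d_\Delta\Lambda+\hat\theta L/z\equiv\hat\Omega.$$
Since $A\equiv g\hat Ag^{-1}$, the form $\theta_i=g\hat\theta g^{-1}$ has the required properties. ∎

The last lemma is division with remainder. We use it once in the variable $x$ and once in $y$.

**Lemma 3.** *Let $M=M_+\oplus M_-$, where $M_+$ is the module of polynomials in one variable with coefficients in some module. Let $Z:M\to M$ be additive, and suppose that*
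$$(Zf)_+=Cf+(\text{terms of degree}<\deg f)\qquad(f\in M_+),$$
*where $C$ is an automorphism of the coefficient module. Put $N=M_++ZM_+$. Then $N=M_+\oplus(ZM_+)_-$, and the natural map*
$$(ZM_+)_-\longrightarrow N/ZM_+$$
*is bijective.*

*Proof.* The first assertion is clear. By induction on the degree, $f\mapsto(Zf)_+$ is a bijection of $M_+$. So each $u\in N$ is congruent modulo $ZM_+$ to exactly one element of $N\cap M_-=(ZM_+)_-$. ∎

## 4. Proof of (ii)

Let $\mathcal E$ be the sheaf of holomorphic differential forms of all degrees on $\Delta$, and put
$$\mathcal R=\mathcal E[x,z_1^{-1},\dots,z_m^{-1}].$$
All modules below are sheaves on $\Delta$, and "element" means local section. Matrices of forms act by left exterior multiplication.

Let $M=V\otimes\mathcal R[y,y^{-1}]$, split as $M_+\oplus M_-$ with respect to $x$ as in §2. The connection $d-A\,dx-\Omega+d(xy)$ is flat. So its components
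$$Z=\partial_x-A+y,\qquad X=\partial_y+x,\qquad D=d_\Delta-\Omega$$
commute with each other on $M$, and $D^2=0$. Put
$$N=M_++ZM_+,\qquad H=N/ZM_+,\qquad \mathcal W=(ZM_+)_-=(AM_+)_-.$$
By (1), Lemma 3 applies with $C=y$. Together with Lemma 1, it gives
$$N=M_+\oplus\mathcal W,\qquad H\cong\mathcal W\cong W\otimes\mathcal E[y,y^{-1}].\tag{5}$$

**Step 1. $X$ acts on $H$ as the Harnad dual.** The operator $X$ preserves $M_+$ and commutes with $Z$, so it acts on $H$. If $v\in M_+$ does not involve $x$, then $Z(v/y)=v-Pv/y$. Hence for $w\in\mathcal W$,
$$Xw=\partial_yw+Tw+Qw\equiv(\partial_y+T+PQ/y)\,w\pmod{ZM_+}.\tag{6}$$

**Step 2. A corrected $D$ acts on $H$.** With $\theta_i$ from Lemma 2, define operators on $M$ by
$$\Theta u=\sum_{i\ge1}[\theta_iu]_i,\qquad \nabla=D-Z\Theta.$$
The operator $\Theta$ kills $M_+$ and takes values in $M_-$. Also $\Theta^2u=\sum_i[\theta_i\wedge\theta_i\,u]_i=0$.

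For $f\in M_+$, Lemma 2 gives
$$(Df)_-=-\sum_i[\theta_iAf]_i=-\sum_i[A\theta_if]_i.$$
The middle expression is $\Theta Zf$, and the last lies in $\mathcal W$ by (3). Thus
$$(Df)_-=\Theta Zf\in\mathcal W.\tag{7}$$
It follows that
$$\nabla f=Df\in N,\qquad \nabla Zf=Z(Df-\Theta Zf)=Z\bigl((Df)_+\bigr)\in ZM_+.\tag{8}$$
So $\nabla$ preserves $N$ and $ZM_+$, and it acts on $H$.

**Step 3. Flatness.** Every element of $H$ is represented by some $f\in M_+$. Since $\nabla=D$ on $M_+$ and $Xf\in M_+$,
$$[X,\nabla]f=[X,D]f=0.$$
By (7), $\Theta Df=\Theta\bigl((Df)_-\bigr)=\Theta^2Zf=0$, and so
$$\nabla^2f=D^2f-Z\Theta Df=0.$$
Hence $[X,\nabla]=0$ and $\nabla^2=0$ on $H$.

**Step 4. The matrix of $\nabla$.** Both $A$ and $\Omega$ are regular at infinity, so $Z$, $D$ and $\nabla$ preserve $M_-$. Therefore $\nabla$ preserves $N\cap M_-=\mathcal W$. Under (5), its action on $H$ is just its restriction to $\mathcal W$.

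Let $w$ be one of the frame elements of Lemma 1, viewed as a rational function. It does not involve $y$, and
$$\nabla w=-\Xi w-y\,\Theta w,\qquad\text{where}\qquad \Xi w:=(\partial_x-A)\Theta w-Dw.\tag{9}$$
Since $\nabla w\in\mathcal W$, comparing powers of $y$ shows that $\Xi w$ and $\Theta w$ lie in $W\otimes\mathcal E$. So $\Xi$ and $\Theta$ define holomorphic $\operatorname{End}W$-valued one-forms on $\Delta$.

The operator $Z\Theta$ is right linear over $\mathcal E[y,y^{-1}]$. Hence $\nabla$ obeys the same Leibniz rule as $D$ over this ring, and $\nabla=d_\Delta-\Xi-y\Theta$ in the frame. By (6), $X$ and $\nabla$ are thus the components of $\nabla^\vee$, and Step 3 says that $\nabla^\vee$ is flat. ∎

## 5. Proof of (iii)

If $W=0$, then $A=0$ by (4), and $d$ is a flat extension. So assume $W\ne0$. Then $A(s)\ne0$ for every $s$, by Lemma 1.

Each of the two hypotheses makes $P(s)$ injective and $Q(s)$ surjective. If $L_0$ is invertible, then so is $QP=\lim_{x\to\infty}xA$, by (1). If $A(s)$ is irreducible, note that by (4) the subspaces $\ker P$ and $\operatorname{Im}Q$ are invariant, with $\ker P\ne V$ and $\operatorname{Im}Q\ne0$.

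Now exchange the roles of $x$ and $y$. Let $M'=W\otimes\mathcal R[y,y^{-1}]$, split as $M'_+\oplus M'_-$ into nonnegative and negative powers of $y$. The connection $\nabla^\vee-d(xy)$ is flat. So its components
$$Z'=\partial_y+T+PQ/y-x,\qquad X'=\partial_x-y,\qquad D'=d_\Delta-\Xi-y\Theta$$
commute with each other, and $D'^2=0$. This time both $X'$ and $D'$ preserve $M'_+$. They therefore act, without correction, on
$$H'=(M'_++Z'M'_+)/Z'M'_+.$$

Lemma 3 applies with $C=T-x$, because $\det(x-T)=\prod_i z_i^{\dim W_i}$ is invertible in $\mathcal R$. Since $P$ and $Q$ locally have holomorphic one-sided inverses, we get $\mathcal R$-linear isomorphisms
$$H'\cong(Z'M'_+)_-=y^{-1}PQ\,(W\otimes\mathcal R)=y^{-1}P\,(V\otimes\mathcal R)\cong V\otimes\mathcal R.$$

Let $v\in V\otimes\mathcal R$. By (4), $Z'\bigl((x-T)^{-1}Pv\bigr)=y^{-1}PAv-Pv$. Therefore
$$X'(y^{-1}Pv)=y^{-1}P\,\partial_xv-Pv\equiv y^{-1}P\,(\partial_x-A)v\pmod{Z'M'_+}.$$
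So $X'$ acts on $V\otimes\mathcal R$ as $\partial_x-A$.

By the Leibniz rule, $D'$ acts on $V\otimes\mathcal R$ as $d_\Delta-\Omega$ for some matrix $\Omega$ of one-forms in $\mathcal R$. Such an $\Omega$ is meromorphic on $\mathbb P^1\times\Delta$, with poles only along $t_0,\dots,t_m$. The relations $[X',D']=0$ and $D'^2=0$ say that $d-A\,dx-\Omega$ is flat. ∎

This completes the proof of the theorem.

## 6. Complements

Nothing in this section is needed for the theorem.

**Why the correction is needed.** The operators $X$ and $D$ act on the full de Rham quotient $M/ZM$, but $H\to M/ZM$ need not be injective. For $V=\mathbb C$ and $A=-1/x$, the module $H$ is freely generated by $1/x=Z\bigl(1/(xy)\bigr)$, so the map is zero. The theorem allows such integer exponents, and the operator $D-Z\Theta$ handles them with no separate argument.

**The Schlesinger case.** Let $A=\sum_iA_i/z_i$ and $\Omega=-\sum_iA_i\,dt_i/z_i$, so that $\theta_i=-dt_i$. For $u(s)\in\operatorname{Im}A_j(s)$, the double poles of $D(u/z_j)$ and $Z\Theta(u/z_j)$ cancel, leaving
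$$\nabla\frac{u}{z_j}=\frac{d_\Delta u+yu\,dt_j}{z_j}+\sum_{i\ne j}\Bigl(\frac1{z_i}-\frac1{z_j}\Bigr)A_iu\;d\log(t_i-t_j).$$
This recovers the off-diagonal blocks $\Xi_{ij}=-P_iQ_j\,d\log(t_i-t_j)$ of [16, Example 3.16].

**An irregular singularity at infinity.** Only Step 4 used the regularity of $\Omega$ at infinity. This gives the following extension.

**Proposition.** *Assume (H1)–(H3) at the finite poles only. Let $A=S+O(1/x)$ at infinity, where $S:\Delta\to\operatorname{End}V$ is any holomorphic map, and define $T,Q,P$ by (2). If $A$ is isomonodromic, then*
$$\partial_y+T+P(y-S)^{-1}Q$$
*extends to a flat meromorphic connection on $\mathbb P^1\times\Delta$ with poles only along $\det(y-S)=0$ and $y=\infty$.*

*Proof.* Lemma 1 and the construction of the $\theta_i$ use only the finite poles. In §4, invert $\det(y-S)$ instead of $y$, and apply Lemma 3 with $C=y-S$. For $v$ not involving $x$ we now have $Zv=(y-S)v-Pv$. So $X$ acts on $H$ as $\partial_y+T+P(y-S)^{-1}Q$.

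Steps 2 and 3 are unchanged. By the Leibniz rule, $\nabla$ acts on $H\cong W\otimes\mathcal E[y,\det(y-S)^{-1}]$ as $d_\Delta$ minus a matrix of one-forms with the stated poles. ∎
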